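\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{defin}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{example}[subsubsection]{Example}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}\nc{\sssec}{\subsubsection}\nc{\on}{\operatorname}
\nc{\QCoh}{\on{QCoh}}\nc{\ICoh}{\on{IndCoh}}\nc{\Spec}{\on{Spec}}
\nc{\Sym}{\on{Sym}}\nc{\Tot}{\on{Tot}}\nc{\Hom}{\on{Hom}}\nc{\End}{\on{End}}
\nc{\Maps}{\on{Maps}}\nc{\colim}{\on{colim}}\nc{\Sing}{\on{Sing}}
\nc{\ShvCat}{\mathsf{ShvCat}}\nc{\DGCat}{\mathsf{DGCat}}\nc{\Arr}{\mathsf{Arr}}
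\nc{\ind}{\mathsf{ind}}\nc{\oblv}{\mathsf{oblv}}
\nc{\pt}{\mathrm{pt}}\nc{\dR}{\mathrm{dR}}\nc{\ev}{\mathrm{ev}}
\nc{\Hod}{\mathrm{Hod}}\nc{\id}{\mathrm{id}}
\nc{\Dmod}{\mathfrak D}\nc{\Dder}{\mathfrak D^{\mathrm{der}}}
\nc{\HH}{\mathbb H}\nc{\I}{\mathbb I}\nc{\TT}{\mathbb T}\nc{\VV}{\mathbb V}
\nc{\A}{\mathbb A}\nc{\Gm}{{\mathbb G_m}}\nc{\Ga}{{\mathbb G_a}}
\nc{\bB}{\mathbf B}\nc{\bS}{\mathbf S}\nc{\one}{\mathbf 1}
\nc{\C}{\mathcal C}\nc{\D}{\mathcal D}\nc{\M}{\mathcal M}\nc{\cO}{\mathcal O}
\nc{\cP}{\mathcal P}\nc{\Q}{\mathcal Q}\nc{\U}{\mathcal U}\nc{\V}{\mathcal V}
\nc{\W}{\mathcal W}\nc{\X}{\mathcal X}\nc{\Y}{\mathcal Y}\nc{\Z}{\mathcal Z}
\nc{\mmod}{\text{-}\mathbf{mod}}\nc{\lmod}{\text{-}\mathsf{mod}}
\nc{\ul}{\underline}\nc{\sh}{\Leftarrow}

\begin{document}

\title{The center of $\HH(Y)$ and the even stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
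Let $Y$ be a quasi-compact derived algebraic stack with affine diagonal and perfect cotangent complex. For $Y$ bounded and perfect, Beraldo identified the Drinfeld center of $\HH(Y)$, the categorified ring of differential operators, with the category $\Dder(LY)$ of derived D-modules on the loop stack. We remove both hypotheses and express the answer in classical terms. To a stack $X$ we attach the classical higher stack $X^\ev$ whose $R$-points are $X(R[\beta])$, with $\beta$ in degree $-2$. We prove that derived D-modules on $X$ are sheared ordinary D-modules on $X^\ev$, and that $\HH(Y)$-module categories are sheared crystals of categories on $Y^\ev$. The center of $\HH(Y)$ is then the category of sheared D-modules on the inertia stack of $Y^\ev$. A description of this kind was previously known for quasi-smooth $Y$.
\end{abstract}

\maketitle

\section{Introduction}

\ssec{Overview}

\sssec{}
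We work over a field $k$ of characteristic zero. By a \emph{stack} we mean a quasi-compact derived algebraic stack, locally almost of finite type, with affine diagonal and perfect cotangent complex.

For a bounded (that is, eventually coconnective) stack $Y$, Beraldo \cite{Be} introduced the convolution category $\HH(Y)=\ICoh_0((Y\times Y)^\wedge_Y)$. When $Y$ is affine, it consists of modules over the Hochschild cochains of $Y$. The main theorem of \cite{Be} says that, if $Y$ is bounded and perfect, then
\begin{equation}\label{eq:old}
\Z(\HH(Y))\simeq\Dder(LY),\qquad LY:=Y\times_{Y\times Y}Y.
\end{equation}
Here $\Dder$ is a sheaf theory defined by renormalizing a monad. On bounded stacks it agrees with the usual theory $\Dmod$ of D-modules, but $LY$ is seldom bounded.

\sssec{}
Two questions remain. The first is whether \eqref{eq:old} holds for all stacks. Boundedness is lost under fiber products, and it fails for the stack of local systems on $S^3$. The second is what $\Dder(LY)$ actually is. Beraldo, Lin and Reeves \cite{BLR} answered the second question for quasi-smooth $Y$. We answer both in general.

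\ssec{The main results}

\sssec{}
Let $\beta$ be a variable of cohomological degree $-2$. For a stack $X$ and $N\geq0$, define functors on \emph{classical} $k$-algebras of finite type by
$$
X^\ev(R):=X(R[\beta]),\qquad X^{\ev,N}(R):=X(R[\beta]/\beta^{N+1}).
$$
We call $X^\ev$ the \emph{even stack} of $X$. Each $X^{\ev,N}$ is a classical higher Artin stack of finite type. For instance, $X^{\ev,0}$ is the classical truncation of $X$, and $X^{\ev,1}$ is the total space of $\TT_X[2]$ over it. Note that $(LY)^\ev$ is the inertia stack $L(Y^\ev)$.

The group $\Gm$ acts by rescaling $\beta$. We write $(-)^\sh$ for the corresponding shear, or shift of grading \cite[Appendix A]{AG}; see Section \ref{sssec:test} for the formulas.

\begin{mainthm}\label{thmA}
Let $Y$ be any stack, possibly unbounded and not assumed to be perfect. Then $\HH(Y)$ is monoidal under convolution, and there are canonical equivalences of DG categories
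$$
\Z(\HH(Y))\simeq\Dder(LY)\simeq\Dmod(L(Y^\ev))^\sh.
$$
\end{mainthm}

We deduce this from two structural results.

\begin{mainthm}\label{thmB}
For every stack $X$, there is a symmetric monoidal equivalence
$$
\Dder(X)\simeq\Dmod(X^\ev)^\sh,
$$
compatible with pullbacks. If $\TT_X$ lies in degrees $\leq2N+1$, one may replace $X^\ev$ by $X^{\ev,N}$.
\end{mainthm}

\begin{mainthm}\label{thmC}
For every stack $Y$, there is a $\DGCat$-linear equivalence
$$
\HH(Y)\mmod\simeq\ShvCat((Y^\ev)_\dR)^\sh.
$$
If $\TT_Y$ lies in degrees $\leq2N$, one may replace $Y^\ev$ by $Y^{\ev,N}$.
\end{mainthm}

Quasi-compactness and affineness of the diagonal are standing conventions in \cite{Be} as well. The only other hypothesis, perfectness of the cotangent complex, cannot be dropped. For a classical scheme it is equivalent to $\HH(Y)$ containing the unit of convolution (Proposition \ref{prop:sharp}).

\ssec{Relation with earlier work}

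\sssec{}
The closest result is that of \cite{BLR}. For a quasi-smooth scheme $Y$, that paper shows that $\HH(Y)$ is Morita equivalent to sheared D-modules on the scheme of singularities $\Sing(Y)$. It extends this to perfect quasi-smooth stacks, using \cite{Be2}, and computes the trace of $\HH(Y)$ as sheared D-modules on $\Sing_2(LY)$. For quasi-smooth $Y$ we may take $N=1$, and the linear stacks $Y^{\ev,1}$ and $(LY)^{\ev,1}$ are then Fourier dual, at the appropriate categorical level, to $\Sing(Y)$ and $\Sing_2(LY)$. We claim no novelty in that case.

Beyond the quasi-smooth case, the even stack is not linear over the classical truncation (Example \ref{ex:cone}). Theorem \ref{thmC} and the second equivalence of Theorem \ref{thmA} are then new even for bounded $Y$. Our proofs use neither \cite{BLR} nor \eqref{eq:old}.

\sssec{}
Buccisano \cite{Bu} compared several definitions of derived D-modules on bounded affine schemes. The idea of probing a ring by even rings comes from the even filtration of Hahn, Raksit and Wilson \cite{HRW}; see also Gregoric's even periodization \cite{Gr}. The induction on diagonals in Section \ref{ssec:ambi} is modelled on the ambidexterity of Hopkins and Lurie \cite{HL}.

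\ssec{Conventions}

\sssec{}
We follow the notation of \cite{Be,GR}. Gradings are cohomological, and $\TT_{X/Z}$ is the dual of the perfect complex $\mathbb L_{X/Z}$. DG categories are presentable and functors between them are continuous. Categories of module categories are enriched over $\DGCat$, and so are all adjunctions between them. We use the following three groups of known facts.

\sssec{}\label{fact:Q}
Every stack is $1$-affine. This is \cite[Theorem 2.2.6]{Ga} in the bounded case and \cite[Theorem 1.0.7]{St} in general. In particular, $\QCoh(X_1)\otimes_{\QCoh(Z)}\QCoh(X_2)\simeq\QCoh(X_1\times_ZX_2)$.

Call an affine map $U\to X$, with \v Cech nerve $U^\bullet$, a \emph{cover} if $\M\simeq\Tot(\M\otimes_{\QCoh(X)}\QCoh(U^\bullet))$ for every $\QCoh(X)$-module $\M$. Smooth affine surjections are covers, by $1$-affineness. So are \emph{descendable} maps, those for which $\cO_X$ lies in the thick tensor ideal generated by $\cO_U$. Descendability also makes sense for nonconnective rings, and it is stable under composition and base change \cite[Section 3]{Ma}.

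\sssec{}\label{fact:D}
For a scheme $S$ of finite type, $S_\dR$ is $1$-affine \cite[Theorem 2.6.3]{Ga}; in particular $S\mapsto\Dmod(S)\mmod$ satisfies \'etale descent. For $S'\to S$, the $\Dmod(S)$-module $\Dmod(S')$ is dualizable, and $\Dmod(S')\otimes_{\Dmod(S)}\Dmod(S'')\simeq\Dmod(S'\times_SS'')$. If $S$ is smooth, then $\QCoh(S)$ is a dualizable $\Dmod(S)$-module, tensoring with it is conservative, and $\QCoh(S)\otimes_{\Dmod(S)}\QCoh(S)\simeq\ICoh((S\times S)^\wedge_S)$. See also \cite[Section 4.2]{Be2}.

\sssec{}\label{fact:M}
Consider a functor between two categories that are monadic over a third. It is an equivalence if it commutes with the forgetful functors and the induced comparison of left adjoints is invertible.

Here is a consequence. Let $l:\mathcal A\rightleftarrows\mathcal B:r$ be an adjunction of modules over a symmetric monoidal DG category $\mathcal E$, with $r$ conservative. The image of $l$ generates $\mathcal B$, so the adjunction stays monadic after tensoring with any $\mathcal E$-module. Hence, for a map $\phi$ of $\mathcal E$-modules, if $\phi\otimes_{\mathcal E}\mathcal A$ is an equivalence then so is $\phi\otimes_{\mathcal E}\mathcal B$.

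\ssec{Contents of the paper}
Section \ref{sec:outline} outlines the argument. Section \ref{sec:I} develops the functoriality of $\ICoh_0$ on arbitrary stacks. Section \ref{sec:S} concerns crystals of categories on classical prestacks. Theorem \ref{thmB} is proved in Section \ref{sec:even}, and Theorems \ref{thmC} and \ref{thmA} in Section \ref{sec:center}.

\section{Outline of the computation}\label{sec:outline}

\ssec{Why the even stack appears}
Let $X=\Spec k[u]$, with $u$ in degree $-n$. Then $X^\ev=\prod_{2j\geq n}B^{2j-n}\Ga$, and D-modules do not see the factors $B^i\Ga$ with $i>0$. So Theorem \ref{thmB} predicts modules over a sheared Weyl algebra for $n$ even, and vector spaces for $n$ odd. This agrees with \cite[Section 5.3]{Be}.

A general affine $X$ is, up to retracts, built by adjoining finitely many such variables. Once $\beta$ is inverted, an even variable becomes a coordinate on an ordinary affine line. An odd variable can be traded for even ones by descent. This gives an inductive proof of Theorem \ref{thmB}. It requires pullbacks and descent for $\Dder$ on unbounded stacks, which we construct first.

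\ssec{Computing the center}
In \cite{Be}, the center is compared with the trace by means of Serre duality on $Y$. This step depends on boundedness, so we move the duality argument to the classical side. Using Theorem \ref{thmB}, we show that a natural crystal of categories on $Y^\ev$ is a projective generator with endomorphisms $\HH(Y)$. The center becomes $\End(\Delta_*\one)$, where $\Delta$ is the diagonal of $Y^\ev$. We prove that $\Delta_*$ is \emph{left} adjoint to $\Delta^*$, and base change finishes the computation.

\section{$\ICoh_0$ on arbitrary stacks}\label{sec:I}

\ssec{The definition}

\sssec{}
Let $\Arr$ be the $\infty$-category of maps of stacks $\W=[X\to Z]$. It has finite limits, computed componentwise. A morphism in $\Arr$ is a \emph{nil-isomorphism} if it is an isomorphism on the first components.

We recall the deformation to the normal bundle \cite[Volume 2, Chapter 9]{GR}. It attaches to $\W$ a prestack $\W_\Hod$ over $\A^1/\Gm$ with fiber $Z^\wedge_X$ at $1$, and a nil-isomorphism $X\times\A^1/\Gm\to\W_\Hod$. This prestack is the quotient by a formal groupoid defined through Weil restriction, so it is functorial in $\W$. It commutes with fiber products, as one checks on relative tangent complexes. By \cite[Volume 2, Chapter 9, Theorem 6.1.2]{GR} and its construction, $\ICoh(\W_\Hod)$ is the category of filtered modules over a filtered monad $\U=(\U_n)_{n\geq0}$ on $\ICoh(X)$, with
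$$
\on{gr}_n\U\simeq\Upsilon_X(\Sym^n\TT_{X/Z})\overset!\otimes-.
$$

\sssec{}
The functor $\Upsilon_X$ is fully faithful on the category $\QCoh(X)^-$ of bounded above complexes \cite[Section 3.2]{Be}. We use it to regard $\QCoh(X)^-$ as a subcategory of $\ICoh(X)$.

Choose $c\geq1$ with $\TT_{X/Z}\in\QCoh(X)^{\leq c}$. Looking at graded pieces, we see that $\U_n$ sends $\QCoh(X)^{\leq a}$ to $\QCoh(X)^{\leq a+cn}$, and that it preserves colimits of diagrams in $\QCoh(X)^{\leq a}$. The t-structure on $\QCoh(X)$ is right complete. Hence endofunctors of $\QCoh(X)^-$ with these two properties extend uniquely to continuous endofunctors of $\QCoh(X)$, compatibly with composition. We obtain a filtered monad $\U^{\QCoh}$ on $\QCoh(X)$, with graded pieces $\Sym^n\TT_{X/Z}\otimes-$.

\begin{defin}
The DG category $\I(\W)=\I(X\to Z)$ consists of modules over the monad $\colim_n\U_n^{\QCoh}$. We write $\ind:\QCoh(X)\rightleftarrows\I(\W):\oblv$ for the defining adjunction, and we set
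$$
\Dder(X):=\I(X\to\pt),\qquad\HH(Y):=\I(Y\to Y\times Y).
$$
\end{defin}

If $X$ is perfect, $\U_n^{\QCoh}$ is the ind-extension of its restriction to perfect complexes. So $\I(X\to Z)$ is exactly the category $\ICoh_0(Z^\wedge_X)$ of \cite[Section 5.1]{Be}. If $X$ is bounded, $\Upsilon_X$ is fully faithful, and $\I(X\to Z)$ is the full subcategory $\ICoh_0(Z^\wedge_X)\subseteq\ICoh(Z^\wedge_X)$ of \cite[Section 4.1]{Be}.

\ssec{Functoriality}

\sssec{}
Let $\C(\W)\subseteq\ICoh(\W_\Hod)$ consist of the filtered modules $M=(M_n)$ with $M_n\in\QCoh(X)^-$ for all $n$ and $M_n=0$ for $n\ll0$. It is also a full subcategory of filtered $\U^{\QCoh}$-modules. Put $|M|:=\colim_nM_n$, \emph{computed in $\QCoh(X)$}. Call $M$ \emph{null} if $|M|=0$.

\begin{lem}\label{lem:quot}
The functor $M\mapsto|M|$ identifies $\I(\W)$ with the Verdier quotient of $\C(\W)$ by its null objects.
\end{lem}

\begin{proof}
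The analogous statement holds for the category of all filtered $\U^{\QCoh}$-modules, since the constant filtration is a fully faithful right adjoint to $|-|$.

Consider a sequence $a=(a_n)$ that equals $-\infty$ for $n\ll0$, is finite for $n\gg0$, and satisfies $a_{n+1}\geq a_n+c$. Filtered objects with $M_n\in\QCoh(X)^{\leq a_n}$ form a coreflective subcategory preserved by the filtered monad. So the coreflection $(\tau_aM)_n=\tau^{\leq a_n}M_n$ lifts to filtered modules. We have $\tau_aM\in\C(\W)$, and $|\tau_aM|\simeq|M|$ because $a_n\to\infty$. This proves essential surjectivity.

Every $M\in\C(\W)$ equals $\tau_aM$ for some $a$. A map from $M$ to an arbitrary null filtered module $K$ therefore factors through $\tau_aK$, which is a null object of $\C(\W)$. This is the standard criterion for the functor between the two Verdier quotients to be fully faithful.
\end{proof}

We say that $\W\in\Arr$ is a \emph{K\"unneth base} if pullback induces an equivalence $\I(\W_1)\otimes_{\I(\W)}\I(\W_2)\simeq\I(\W_1\times_\W\W_2)$ for all $\W_1,\W_2$ over $\W$.

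\begin{prop}\label{prop:I}
\leavevmode
\begin{enumerate}
\item The assignment $\I$ extends to a functor from $\Arr^{\mathrm{op}}$ to symmetric monoidal DG categories, with pullbacks denoted $\xi^{!,0}$. The functors $\oblv$ and $\I(X\to Z)\to\ICoh(Z^\wedge_X)$ are natural and symmetric monoidal.
\item For a nil-isomorphism $\xi$, the functor $\xi^{!,0}$ is conservative. It has a left adjoint $\xi_{*,0}$, which satisfies base change and the projection formula and is compatible with the ind-coherent pushforward.
\item For every stack $Z$, the object $[Z\to Z]$ is a K\"unneth base.
\item The functor $\I$ satisfies descent along nil-isomorphisms, and along $[U\to Z]\to[X\to Z]$ for every cover $U\to X$.
\item For a smooth affine scheme $S$ and a stack $Z$, the object $[S\times Z\to Z]$ is a K\"unneth base.
\end{enumerate}
\end{prop}

\begin{proof}
(1) On underlying filtered objects, $!$-pullback is computed termwise and $\overset!\otimes$ is Day convolution. Since $\Upsilon$ is symmetric monoidal and intertwines $*$-pullback with $!$-pullback, both operations preserve the categories $\C(\W)$ and commute with $|-|$. By Lemma \ref{lem:quot} they descend to $\I$. The descended operations are continuous, because $\oblv$ is continuous and conservative.

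(2) Let $\xi:\W\to\W'$ correspond to the map of filtered monads $\U\to\U'$. Conservativity is clear. The ind-coherent pushforward along $\W_\Hod\to\W'_\Hod$ sends $M$ to the realization of the bar complex $\U'\U^\bullet M$. Its skeletal filtration has graded pieces $\U'\bar\U^jM[j]$, where $\bar\U=\on{cofib}(\id\to\U)$ vanishes in filtration degrees $\leq0$. If $M\in\C(\W)$, only finitely many $j$ contribute to each filtration degree. So the pushforward lies in $\C(\W')$, and it is also computed by the bar complex in $\QCoh(X)$. In particular it preserves null objects. The adjunction therefore descends to the quotients, along with the base change and projection formulas for $\ICoh$ \cite[Volume 2, Chapter 3]{GR}.

(3) Write $\W_i=[X_i\to Z_i]$. By Sections \ref{fact:Q} and \ref{fact:M}, both sides are monadic over $\QCoh(X_1\times_ZX_2)$. The comparison of left adjoints is the map $\ind(P_1\boxtimes P_2)\to\ind(P_1)\boxtimes\ind(P_2)$. It is invertible by base change and the projection formula.

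(4) For nil-isomorphisms, apply the Beck--Chevalley criterion \cite[Corollary 4.7.5.3]{HA} and (2). By (3), the map $[U\to U]\to[X\to X]$ is of universal descent. Maps of universal descent are closed under composition, and if $fg$ is one then so is $f$ \cite[Lemma 3.1.2]{LZ}. It remains to note that $[U\to U]\to[X\to X]\to[X\to Z]$ factors through $[U\to Z]$.

(5) We claim that, for every $\W$ over $[S\to\pt]$,
$$
\I(\W)\otimes_{\Dmod(S)}\QCoh(S)\simeq\I(\W\times_{[S\to\pt]}[S\to S]).
$$
Both sides satisfy descent along nil-isomorphisms, the left one because $\QCoh(S)$ is dualizable. So we may assume that $\W$ maps to $[S\to S]$. By (3) and Section \ref{fact:D}, both sides are then $\I(\W)\otimes_{\QCoh(S)}\ICoh((S\times S)^\wedge_S)$. This proves the claim. Now the conservative functor $-\otimes_{\Dmod(S)}\QCoh(S)$ turns the K\"unneth map over $[S\times Z\to Z]$ into one over $[S\times Z\to S\times Z]$, and (3) applies.
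\end{proof}

\section{Sheared crystals of categories}\label{sec:S}

\ssec{Definition and first properties}

\sssec{}\label{sssec:test}
A \emph{test scheme} is a classical affine scheme $T$ of finite type with a map to $B\Gm$. We write $\widetilde T\to T$ for the corresponding torsor. Let $\Lambda=k[\beta^{\pm1}]$, with $\beta$ of weight one. The category $\Lambda\lmod^\Gm$ of graded modules is a commutative $\on{Rep}(\Gm)$-algebra, equivalent to $\on{Vect}$ as a symmetric monoidal category. Using weak invariants, put
$$
\D(T):=\Dmod(\widetilde T)^\sh:=\Dmod(\widetilde T)^\Gm\otimes_{\on{Rep}(\Gm)}\Lambda\lmod^\Gm.
$$
For $T'\to T$ we have $\D(T')\simeq\D(T)\otimes_{\Dmod(T)}\Dmod(T')$. So $\D$ inherits \'etale descent, dualizability and the K\"unneth formula from Section \ref{fact:D}.

For a presheaf of spaces $\V$ on test schemes, define
\begin{equation}\label{eq:lim}
\D(\V):=\lim_{T\to\V}\D(T),\qquad\bS(\V):=\lim_{T\to\V}\D(T)\mmod.
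\end{equation}
If $V$ is a classical prestack with a $\Gm$-action and $\V=V/\Gm$, these are the categories denoted $\Dmod(V)^\sh$ and $\ShvCat(V_\dR)^\sh$ in the introduction.

\sssec{}
The category $\bS(\V)$ is symmetric monoidal with unit $\one$, and colimits in it are computed termwise. We put $\Gamma(\V,\M):=\Hom(\one,\M)=\lim_T\M(T)$, so that $\Gamma(\V,\one)=\D(\V)$. For $f:\V'\to\V$, the pullback $f^*$ has a right adjoint
$$
(f_*\M)(T)=\Gamma(\V'\times_\V T,\M).
$$
Indeed, this formula is compatible with restriction along $T'\to T$, because tensoring with the dualizable module $\D(T')$ commutes with limits. In particular, $f_*$ satisfies base change.

\begin{lem}\label{lem:smooth}
The limits \eqref{eq:lim} may be taken over smooth test schemes only.
\end{lem}

\begin{proof}
It suffices to treat $\bS$. Both limits send colimits in $\V$ to limits, so we may assume that $\V$ is a test scheme. Extend $\D$, by the same formula, to separated $\V$-schemes of finite type.

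Let $h:T'\to T$ be a proper surjection. Then $h^!$ is conservative and has a $\D(T)$-linear left adjoint satisfying base change. By Section \ref{fact:M} and the Beck--Chevalley criterion, $\M\simeq\Tot(\M\otimes_{\D(T)}\D(T'^\bullet))$ for every module $\M$. Descent data are effective, since tensoring with $\D(T')$ commutes with totalizations. Together with \'etale descent, this shows that $T\mapsto\D(T)\mmod$ is a cdh sheaf.

On schemes of finite type over a field, every cdh sheaf is a hypersheaf \cite{Vo}. By resolution of singularities, smooth affine schemes form a basis of the cdh topology. Finally, a hypersheaf is the right Kan extension of its restriction to a basis \cite[Theorem A.6]{Ao}.
\end{proof}

\ssec{Acyclic maps}

\sssec{}
We call a map of presheaves \emph{$i$-acyclic} if each of its base changes $f$ to a test scheme $T$ has the following property:
\begin{itemize}
\item for $i=0$: the functor $\M\to f_*f^*\M$ is fully faithful for all $\M\in\bS(T)$;
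\item for $i=1$: this functor is always an equivalence, that is, $f^*$ is fully faithful;
\item for $i=2$: the functor $f^*$ is an equivalence.
\end{itemize}
These classes are stable under base change and composition. A $1$-acyclic map induces an equivalence on $\D$, and a $2$-acyclic map induces one on $\bS$.

For $E\in\QCoh(T)$, let $\VV(E)$ be the presheaf over $T$ given by $T'\mapsto\Omega^\infty\Gamma(T',E|_{T'})$. Thus $\VV(\cO_T[i])=T\times B^i\Ga$ for $i\geq0$, and $\VV(\cO_T[i])=T$ for $i<0$.

\begin{lem}\label{lem:acyclic}
\leavevmode
\begin{enumerate}
\item If a group presheaf $K\to T$ is $i$-acyclic, with $i\leq1$, then $BK\to T$ is $(i+1)$-acyclic.
\item If $E\in\QCoh(T)^{\leq-i}$, with $0\leq i\leq2$, then $\VV(E)\to T$ is $i$-acyclic.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Consider the map of cosimplicial categories $\M\to\Gamma(K^\bullet,\M)$ if $i=0$, and $\bS(T)\to\bS(K^\bullet)$ if $i=1$, with constant source. It is termwise fully faithful and an equivalence in degree zero. Hence it is an equivalence on totalizations.

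(2) By (1), we may assume $i=0$. If $E$ is free of finite rank $r$, the pullback $\D(T)\to\D(T\times\A^r)$ has a $\D(T)$-linear right adjoint with invertible unit. So it stays fully faithful after tensoring with $\M$. A general connective $E$ is a sifted colimit of finite free modules $E_\alpha$, and then $\VV(E)=\colim\VV(E_\alpha)$. The functor in question is the limit of the fully faithful functors $\M\to\Gamma(\VV(E_\alpha),\M)$ over a weakly contractible category.
\end{proof}

\ssec{Ambidexterity}\label{ssec:ambi}

\sssec{}
Call a map of presheaves \emph{good} if, for each of its base changes $f$, the functor $f_*$ has a right adjoint $f^\times$, and these right adjoints commute with base change. Compatible right adjoints pass to limits. So goodness can be checked over test schemes, and Zariski locally on them. Good maps are stable under base change and composition, and $2$-acyclic maps are good.

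Call a map \emph{ambidextrous} if it is $n$-truncated for some $n$, and it is good along with all its iterated diagonals. This class is stable under base change. It is also stable under composition, since the diagonal of $gf$ is the composite of the diagonal of $f$ with a base change of the diagonal of $g$.

\begin{lem}\label{lem:ambi}
If $f$ is ambidextrous, then $f^\times\simeq f^*$.
\end{lem}

\begin{proof}
We use induction on the truncation level, the case of an isomorphism being clear. Let $\delta$ be the diagonal of $f$, and let $p_1,p_2$ be the two projections from its target. Since $f$ is good, $p_2^*f^\times\simeq p_1^\times f^*$. By induction, $\delta^*\simeq\delta^\times$. Hence
$$
f^\times\simeq\delta^*p_2^*f^\times\simeq\delta^\times p_1^\times f^*\simeq f^*.\qedhere
$$
\end{proof}

\begin{lem}\label{lem:zero}
Maps of test schemes are ambidextrous. So is the zero section $T\to\VV(E)$, for every perfect complex $E$ on a test scheme $T$.
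\end{lem}

\begin{proof}
For a map $h:T'\to T$ of test schemes, $h_*$ is restriction of scalars. Its right adjoint $\Hom_{\D(T)}(\D(T'),-)$ commutes with base change by dualizability. The diagonal of $h$ is of the same kind, and $h$ is $0$-truncated. So $h$ is ambidextrous.

Let $p_i:\VV(\cO_T[i])\to T$ be the projection and $z_i$ its zero section. The map $p_i$ is good for $i\leq0$ by the above, and for $i\geq2$ by Lemma \ref{lem:acyclic}. For $i=1$, objects of $\bS(T\times B\Ga)$ are objects of $\bS(T)$ with an action of the convolution category $\Dmod(\Ga)$. The Fourier transform identifies them with objects of $\bS(T\times\A^1)$, naturally in $T$, and turns $p_1^*$ into $(z_0)_*$. Thus $(p_1)_*$ becomes $z_0^\times\simeq z_0^*$. Its right adjoint $(z_0)_*$ commutes with base change in $T$, so $p_1$ is good.

For $i\geq1$, the base changes of $z_i$ to test schemes have the form $p_{i-1}$, and the diagonal of $z_i$ is $z_{i-1}$. Hence all $z_i$ are ambidextrous.

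Zariski locally, $E$ is a finite extension of shifts of $\cO_T$. For a fiber sequence $E'\to E\to E''$, the zero section of $\VV(E)$ is the composite of that of $\VV(E')$ with a base change of that of $\VV(E'')$. The lemma follows.
\end{proof}

\section{Derived D-modules and the even stack}\label{sec:even}

\ssec{The geometry of the even stack}

\sssec{}
Put $\mathsf B=\Spec k[\beta]$ and $\bB=\mathsf B/\Gm$. For a test scheme $T=\Spec R$, with associated line bundle $\ell$, set
$$
T_\beta:=T\times_{B\Gm}\bB=\Spec\Sym_R(\ell[2]).
$$
We denote this ring by $R[\beta]$ even when $\ell$ is nontrivial.

For a stack $X$ over $\bB$, define the presheaf $X^\flat$ by $X^\flat(T):=\Maps_\bB(T_\beta,X)$. This construction commutes with fiber products, and $(X\times\bB)^\flat=X^\ev/\Gm$ for every stack $X$.

There is a relative version. For $X\to T_\beta$, let $X^\flat_T$ be the presheaf over $T$ given by $T'\mapsto\Maps_{T_\beta}(T'_\beta,X)$. Working modulo $\beta^{N+1}$ instead defines a presheaf $X_T^{(N)}$, and $X_T^\flat=\lim_NX_T^{(N)}$ if $X$ is affine.

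\sssec{}\label{sssec:tower}
Suppose that $X\to T_\beta$ is affine and of finite presentation, with relative tangent complex $\TT$. Then $X^{(0)}_T$ is a test scheme. The ring $R[\beta]/\beta^{j+1}$ is a square-zero extension of $R[\beta]/\beta^j$ by $\ell^j[2j]$. So, by obstruction theory, the fiber of $X_T^{(j)}\to X_T^{(j-1)}$ over a test scheme $T'$ is a base change of the zero section of $\VV(\TT|_{T'}\otimes\ell^j[2j+1])$.

\begin{lem}\label{lem:trunc}
In this situation, assume that $\TT$ lies in degrees $\leq m$. Let $i\in\{1,2\}$ and $2N+2\geq m+i$. Then the fiber of $X_T^\flat\to X_T^{(N)}$ over any test scheme has the form $BK$, with $K$ an $(i-1)$-acyclic group. In particular, this map is $i$-acyclic.
\end{lem}

\begin{proof}
After base change, we may consider the fiber $F$ over a section of $X^{(N)}_T\to T=\Spec R$. Write $X=\Spec A$. For $j>N$, the complex $\TT\otimes\ell^j[2j]$ lies in degrees $\leq m-2j\leq-1$. So the fibers in the tower of Section \ref{sssec:tower} are nonempty and connected from the $N$-th stage on, and their connectivity tends to infinity. Therefore $F$ has a section $x$ and connected values, whence $F\simeq BK$ with $K=\Omega_xF$.

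In characteristic zero, the cotensor $C^{S^1}$ of a commutative algebra $C$ is naturally the trivial square-zero extension $C\oplus C[-1]$. Hence loops in the space of algebra maps $A\to C$ are derivations with values in $C[-1]$. It follows that, as a presheaf, $K\simeq\VV(E)$ for the $R$-module
$$
E=x^*\TT\otimes_{R[\beta]}\beta^{N+1}R[\beta]\,[-1].
$$
This module lies in degrees $\leq m-2N-1\leq1-i$. Apply Lemma \ref{lem:acyclic}.
\end{proof}

\begin{cor}\label{cor:section}
Let $S$ be a smooth test scheme. The tautological map $S\to(S_\beta)^\flat$ is $1$-acyclic. Consequently $\D(X^\flat)\simeq\D(X_S^\flat)$ for every stack $X$ over $S_\beta$.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:trunc} to the base changes of the smooth affine map $S_\beta\to\bB$, with $m=N=0$ and $i=2$. The fibers of the projection $(S_\beta)^\flat\to S$ have the form $BK$ with $K$ being $1$-acyclic. Our map is a section of this projection, so its fibers over test schemes are the presheaves $K$. For the last assertion, note that $X_S^\flat=X^\flat\times_{(S_\beta)^\flat}S$.
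\end{proof}

\begin{cor}\label{cor:ambi}
Let $X\to Z$ be an affine map of stacks over $\bB$. Then $f:X^\flat\to Z^\flat$ is good, and $f_*$ is left adjoint to $f^*$.
\end{cor}

\begin{proof}
The fiber of $f$ over $T\to Z^\flat$ is $(X\times_ZT_\beta)_T^\flat$. For fixed $N$, the presheaves $(X\times_ZT_\beta)_T^{(N)}$ assemble into a factorization $f=b\circ a$. If $N$ is large, $a$ is $2$-acyclic by Lemma \ref{lem:trunc}. The map $b$ is ambidextrous by Section \ref{sssec:tower} and Lemma \ref{lem:zero}. Now use Lemma \ref{lem:ambi}.
\end{proof}

\ssec{The comparison functor}

\sssec{}\label{sssec:Ibeta}
For $\W\in\Arr$ over $[\bB\to\bB]$, we invert $\beta$ by setting
$$
\I_\beta(\W):=\I(\W)\otimes_{\QCoh(\bB)}\Lambda\lmod^\Gm.
$$
This operation commutes with limits, so $\I_\beta$ inherits descent from $\I$. For a stack $X$ over $\bB$, write $\ul X:=[X\to\bB]$. Proposition \ref{prop:I}(3) gives natural equivalences
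$$
\I_\beta(\W\times[\bB\to\bB])\simeq\I(\W),\qquad\I_\beta(\ul{T_\beta})\simeq\D(T)
$$
for any $\W\in\Arr$ and any smooth test scheme $T$. For the second, we use that $\I(T\to B\Gm)=\ICoh(\widetilde T_\dR/\Gm)=\Dmod(\widetilde T)^\Gm$ when $T$ is smooth.

Moreover, \emph{$\ul{T_\beta}$ is a K\"unneth base}. Indeed, this can be checked after base change along the cover $\mathsf B\to\bB$. That turns $\ul{T_\beta}$ into $[\widetilde T\times\mathsf B\to\mathsf B]$, to which Proposition \ref{prop:I}(5) applies.

\sssec{}
A map $T\to X^\flat$ from a smooth test scheme is a map $\ul{T_\beta}\to\ul X$ over $[\bB\to\bB]$. By Lemma \ref{lem:smooth}, the resulting pullbacks assemble into a symmetric monoidal functor, natural in $X$:
$$
\Theta_X:\I_\beta(\ul X)\longrightarrow\D(X^\flat).
$$

\begin{lem}\label{lem:invert}
Let $h:X'\to X$ be an affine map of stacks over $\bB$ such that $\cO_X\to h_*\cO_{X'}$ becomes an isomorphism after inverting $\beta$. Then $\I_\beta(\ul X)\simeq\I_\beta(\ul{X'})$ and $X'^\flat\simeq X^\flat$.
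\end{lem}

\begin{proof}
Both categories are monadic over $\QCoh(X)[\beta^{-1}]\simeq\QCoh(X')[\beta^{-1}]$. Consider the nil-isomorphism $\xi:[X'\to X]\to\ul{X'}$, which is the base change of $[X\to X]\to\ul X$. By Proposition \ref{prop:I}(2), the comparison $\ind\circ h^*\to h^{!,0}\circ\ind$ is obtained by applying $\xi_{*,0}$ to the counit $\ind\circ\oblv\to\id$ of $\I(X'\to X)$. We have $\TT_{X'/X}[\beta^{-1}]=0$. So the monad defining $\I(X'\to X)$ becomes the identity after inverting $\beta$, and the counit becomes invertible. This proves the first assertion.

The ring $R[\beta]$ is the connective cover of $R[\beta^{\pm1}]$. So maps from a connective algebra into these two rings are the same, which gives the second assertion.
\end{proof}

\begin{thm}\label{thm:Theta}
The functor $\Theta_X$ is an equivalence for every stack $X$ over $\bB$.
\end{thm}

\begin{proof}
\emph{Step 1: reduction to cell algebras.} Both sides satisfy descent along any cover $U\to X$ for which $U^\flat\to X^\flat$ is \'etale locally surjective. A smooth affine surjection has this property: given $T_\beta\to X$, its restriction to $T$ lifts to $U$ \'etale locally, and the lift extends to $T_\beta$ by smoothness. Using an affine atlas of $X\times_\bB\mathsf B$, we may thus assume that $X=\Spec A$ for a $k[\beta]$-algebra $A$.

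By \emph{attaching a cell} we mean freely adjoining a variable $x$ of degree $\leq0$, with $dx$ a given cocycle. The $k[\beta]$-algebra $A$ is compact \cite[Theorem 7.4.3.18]{HA}, hence a retract of one obtained by attaching finitely many cells. A retract of an equivalence is an equivalence. It therefore suffices to prove the following, by induction on $n$:
\begin{itemize}
\item[$(P_n)$] If $S$ is a smooth affine scheme and $X$ is obtained from $S\times\mathsf B$ by attaching $n$ cells, then $\Theta_X$ is an equivalence.
\end{itemize}
We give $S$ the trivial line bundle, so that $S\times\mathsf B=S_\beta$.

For $n=0$, the composite of $\Theta_{S_\beta}$ with restriction along $S\to(S_\beta)^\flat$ is the identity of $\D(S)$. This restriction is an equivalence by Corollary \ref{cor:section}, so $(P_0)$ holds. Now assume $(P_{n-1})$, and let $x$ be the first of the $n$ cells.

\emph{Step 2: $x$ has even degree $-2j$.} Then $dx=0$, since $\cO(S)[\beta]$ is concentrated in even degrees. The map
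$$
\cO(S)[\beta][x]\longrightarrow\cO(S)[t][\beta],\qquad x\mapsto t\beta^j,
$$
with $t$ in degree zero, becomes an isomorphism after inverting $\beta$. By Lemma \ref{lem:invert}, we may replace $X$ by its base change along this map. The latter is obtained from $S\times\A^1\times\mathsf B$ by attaching $n-1$ cells, and $(P_{n-1})$ applies.

\emph{Step 3: $x$ has odd degree and $dx=0$.} Let $E=\Spec k[x]$, so that $X$ is obtained from $S\times\mathsf B\times E$ by attaching $n-1$ cells. The $k[x]$-module $k[x]$ is an extension of two shifts of $k$. So $\pt\to E$ is descendable, and $U:=X\times_E\pt\to X$ is a cover. Every map $T_\beta\to E$ is null-homotopic, because $R[\beta]$ has no odd cohomology. Hence $U^\flat\to X^\flat$ is surjective, and it suffices to treat the terms $U^r$ of the \v Cech nerve.

We have $\pt\times_E\pt=\Spec k[u]$ with $u$ of even degree. Thus $U^r$ is obtained from $S\times\mathsf B\times\Spec k[u_1,\dots,u_r]$ by attaching $n-1$ cells. Apply the substitution of Step 2 to all the $u_i$. This replaces $U^r$ by a scheme obtained from $S\times\A^r\times\mathsf B$ by attaching $n-1$ cells, and $(P_{n-1})$ applies.

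\emph{Step 4: $x$ has odd degree $-2j-1$, in general.} Write $dx=\phi\beta^j$ with $\phi\in\cO(S)$. By Corollary \ref{cor:section}, we may regard $\Theta_X$ as a $\D(S)$-linear functor $\I_\beta(\ul X)\to\D(X_S^\flat)$. For any map $S'\to S$ with $S'$ smooth and affine,
\begin{equation}\label{eq:bc}
\Theta_X\otimes_{\Dmod(S)}\Dmod(S')\simeq\Theta_{X\times_SS'}.
\end{equation}
On the source this is the K\"unneth formula over $\ul{S_\beta}$, and on the target it is base change.

Let $Z\subseteq S$ be the reduced zero locus of $\phi$. Over $S\setminus Z$, the class $\beta^j$ vanishes on $X$, so both the source and the target of $\Theta_X$ vanish there. Hence $\Theta_X\simeq\Theta_X\otimes_{\Dmod(S)}\Dmod(Z)$.

Choose a proper surjection $Z'\to Z$ with $Z'$ smooth. The function $\phi$ vanishes on $Z'$. By \eqref{eq:bc} and Step 3, the functor $\Theta_X\otimes_{\Dmod(S)}\Dmod(Z')$ is an equivalence over each affine open of $Z'$, hence an equivalence. Finally, apply Section \ref{fact:M} to the $\Dmod(S)$-linear adjunction $\Dmod(Z')\rightleftarrows\Dmod(Z)$, whose right adjoint is conservative.
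\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The first assertion is Theorem \ref{thm:Theta} for $X\times\bB$. For the second, let $U^\bullet$ be the \v Cech nerve of an affine atlas of $X$. If $\TT_X$ lies in degrees $\leq m$, with $m\geq0$, then so does each $\TT_{U^r}$. The maps $U^\ev\to X^\ev$ and $U^{\ev,N}\to X^{\ev,N}$ are \'etale locally surjective. By descent and Lemma \ref{lem:trunc}, the map $X^\ev/\Gm\to X^{\ev,N}/\Gm$ induces an equivalence on $\D$ if $m\leq2N+1$. It induces an equivalence on $\bS$ if $m\leq2N$, which also gives the last assertion of Theorem \ref{thmC}.
\end{proof}

\begin{example}\label{ex:cone}
Let $q$ be a homogeneous polynomial of degree $\geq2$ in variables $u_1,\dots,u_r$ of cohomological degree $-2$. Let $X=\Spec k[u_1,\dots,u_r,\eta]$, with $d\eta=q$. The classical truncation of $X$ is a point, and the tangent complex there depends only on $r$ and $\deg q$. On the other hand, $X^\ev$ maps to the cone $C=\{q=0\}\subseteq\A^r$. This map is a composite of two maps with fibers $\VV(E)$, where $E$ lies in negative degrees. Thus $\Dder(X)\simeq\Dmod(C)^\sh$.
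\end{example}

\begin{example}
Let $X=\Spec k[x,\epsilon,u]$, with variables in degrees $0,-1,-2$ and with $d\epsilon=0$, $du=x\epsilon$. Its cohomology ring is not Noetherian. We may take $N=1$, and $X^{\ev,1}=(\A^2/\Ga)\times B^2\Ga$ for the action $s\cdot(x,u)=(x,u+sx)$. Thus $\Dder(X)\simeq\Dmod(\A^2/\Ga)^\sh$.
\end{example}

\section{The center of $\HH(Y)$}\label{sec:center}

\ssec{The monoidal structure and the bimodule}

\sssec{}
Fix a stack $Y$. Put $\X=[Y\to Y]$ and $\Y=[Y\to\pt]$. The map $\X\to\Y$ is a nil-isomorphism, and $\HH(Y)=\I(\X\times_\Y\X)$.

By Proposition \ref{prop:I}(1) and (2), the functor $\I$ extends to a lax symmetric monoidal functor on correspondences in $\Arr$, with pushforward along nil-isomorphisms; see \cite[Volume 1, Chapters 7 and 9]{GR} or \cite[Proposition 3.3.3]{HM}. So $H:=\HH(Y)$ is monoidal under convolution. For each $\W\to\Y$, it acts by convolution on $\I(\X\times_\Y\W)$. The action is $\I(\W)$-linear and compatible with pullback in $\W$.

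If $Y$ is bounded, Proposition \ref{prop:I} shows that the inclusion $H\subseteq\ICoh((Y\times Y)^\wedge_Y)$ is monoidal. So we recover the monoidal category of \cite{Be}.

\sssec{}
Set $\V=Y^\ev/\Gm$. Let $\X_\beta$ and $\Y_\beta$ be the products of $\X$ and $\Y$ with $[\bB\to\bB]$. A smooth test scheme $T$ over $\V$ gives a map $\ul{T_\beta}\to\Y_\beta$. For $\W$ over $\Y_\beta$, put
$$
\cP_\W(T):=\I_\beta(\W\times_{\Y_\beta}\ul{T_\beta}).
$$
Since $\ul{T_\beta}$ is a K\"unneth base, Lemma \ref{lem:smooth} shows that this defines an object $\cP_\W\in\bS(\V)$, and that $\cP_{\W_1}\otimes\cP_{\W_2}\simeq\cP_{\W_1\times_{\Y_\beta}\W_2}$. The object
$$
\cP:=\cP_{\X_\beta}
$$
carries an action of $H$.

\sssec{}\label{sssec:dual}
Let $\xi:\W'\to\W$ be a nil-isomorphism to a K\"unneth base, with diagonal $\delta$. Then $\I(\W')$ is self-dual over $\I(\W)$, with evaluation $\xi_{*,0}\delta^{!,0}$ and coevaluation $\delta_{*,0}\xi^{!,0}$. The triangle identities follow from base change, and so does the compatibility of these data with pullback in $\W$.

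In particular $\cP$ is self-dual, and $\Hom(\cP,\M)\simeq\Gamma(\V,\cP\otimes\M)$. Under this duality a kernel corresponds to its integral transform. So the action functor $H\to\End(\cP)\simeq\Gamma(\V,\cP\otimes\cP)$ is given by pullback of kernels.

\ssec{Module categories over $\HH(Y)$}

\sssec{}
For a smooth test scheme $T$ over $\V$, put $\W_T=[T_\beta\to T_\beta]$ and $\Q(T):=\I_\beta(\W_T)$. The object $\W_T$ maps to both $\X_\beta$ and $\ul{T_\beta}$ over $\Y_\beta$. So $\Q(T)$ is an algebra over $\QCoh(Y)$ and over $\D(T)$.

It is dualizable over $\QCoh(Y)$, being the category of modules over an algebra in $\QCoh(Y)$. It is dualizable over $\D(T)$ by Section \ref{sssec:dual}. The functor $-\otimes_{\D(T)}\Q(T)$ is conservative by Section \ref{fact:M}.

\begin{lem}\label{lem:cover}
There is a smooth test scheme $T$ over $\V$ for which $-\otimes_{\QCoh(Y)}\Q(T)$ is conservative.
\end{lem}

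\begin{proof}
Let $\Spec A\to Y$ be an atlas. It suffices to find a smooth $k$-algebra $R$ and a descendable map $A\to R[\beta^{\pm1}]$. Indeed, such a map factors through the connective cover $R[\beta]$, and we can take $T=\Spec R$ with the trivial line bundle.

A map of algebras with a retraction is descendable. So we may assume that $A$ is obtained from $k$ by attaching finitely many cells, and use induction on their number. The map $k\to\Lambda$ is descendable, as it splits as a map of modules.

Suppose that $A=A'[x]$ and that $A'\to R[\beta^{\pm1}]$ is descendable. Then so is its base change $A\to R[\beta^{\pm1}][x]$. If $x$ is even, the target is isomorphic to $R[t][\beta^{\pm1}]$, and we are done. If $x$ is odd, the target is $K\otimes\Lambda$, where $K$ is the Koszul algebra of some $\phi\in R$. The map $K\to R/\phi$ is descendable because $K$ is bounded. By resolution of singularities, $\Spec R/\phi$ has an h-cover by a smooth affine scheme. It remains to recall that h-covers of Noetherian schemes are descendable \cite[Section 11.2]{BS}.
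\end{proof}

\begin{prop}\label{prop:key}
Let $g:T\to\V$ be a map from a smooth test scheme, and let $\M\in\bS(\V)$. Restriction to $T$, followed by the pullback $\cP(T)\to\Q(T)$, induces an equivalence
$$
\Gamma(\V,\cP\otimes\M)\otimes_{\QCoh(Y)}\Q(T)\simeq\M(T)\otimes_{\D(T)}\Q(T).
$$
\end{prop}

\begin{proof}
The K\"unneth formulas over $\X_\beta$ and over $\ul{T_\beta}$ give
$$
\cP\otimes_{\QCoh(Y)}\Q(T)\simeq\cP_{\W_T}\simeq\cP_{\ul{T_\beta}}\otimes_{\D(T)}\Q(T).
$$
For a smooth test scheme $T'$ over $\V$, Theorem \ref{thm:Theta} and Corollary \ref{cor:section} give
$$
\cP_{\ul{T_\beta}}(T')\simeq\D\big((T_\beta)^\flat\times_\V(T'_\beta)^\flat\big)\simeq\D(T\times_\V T').
$$
That is, $\cP_{\ul{T_\beta}}\simeq g_*\one$, compatibly with the actions of $\D(T)$.

The map $g$ factors as $T\to T\times_{B\Gm}\V\to\V$. The first arrow is a base change of the diagonal of $\V$ over $B\Gm$. It is good by Corollary \ref{cor:ambi}, since $Y$ has affine diagonal. The second is good by Lemma \ref{lem:zero}. So $g$ is good.

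It follows that $g_*\one\otimes\M\to g_*g^*\M$ is an equivalence. Indeed, over a test scheme $T'$, both sides are enriched left adjoints as functors of $\M(T')$. They agree on the free module $\D(T')$, hence on all modules.

We conclude that $\Gamma(\V,\cP_{\ul{T_\beta}}\otimes\M)\simeq\M(T)$. By dualizability, $\Gamma(\V,-)$ commutes with the two operations of tensoring with $\Q(T)$, and the equivalence follows. All the identifications used are induced by pullback, so it is the functor in the statement.
\end{proof}

\begin{thm}\label{thm:Morita}
The action functor $H\to\End(\cP)$ is an equivalence, and $\Hom(\cP,-)$ is an equivalence from $\bS(\V)$ to the category of right $H$-module categories.
\end{thm}

\begin{proof}
Choose $T$ as in Lemma \ref{lem:cover}, and consider the functors
$$
H\otimes_{\QCoh(Y)}\Q(T)\longrightarrow\Gamma(\V,\cP\otimes\cP)\otimes_{\QCoh(Y)}\Q(T)\longrightarrow\cP(T)\otimes_{\D(T)}\Q(T).
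$$
The second is an equivalence by Proposition \ref{prop:key}. The K\"unneth formulas identify both outer terms with $\I_\beta(\W_T\times_{\Y_\beta}\X_\beta)$, and the composite with the identity. By the choice of $T$, we get $H\simeq\End(\cP)$.

The right side of Proposition \ref{prop:key} commutes with colimits in $\M$ and with tensoring by DG categories. By the choice of $T$ again, so does $\Hom(\cP,-)$. Therefore the unit $\mathcal N\to\Hom(\cP,\mathcal N\otimes_H\cP)$ is an equivalence for every right $H$-module $\mathcal N$.

It remains to show that $\Hom(\cP,-)$ is conservative. Suppose that it inverts a morphism $\phi$. By Proposition \ref{prop:key}, the functor $\phi(T')\otimes_{\D(T')}\Q(T')$ is an equivalence for \emph{every} smooth test scheme $T'$ over $\V$. Hence so is each $\phi(T')$, and $\phi$ is an equivalence by Lemma \ref{lem:smooth}.
\end{proof}

The self-duality of $\cP$ identifies $H$ with $H^{\mathrm{rev}}$, and thus right modules with left modules. This completes the proof of Theorem \ref{thmC}.

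\ssec{The computation}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\V_2=\V\times_{B\Gm}\V=(Y\times Y)^\ev/\Gm$, and let $\Delta:\V\to\V_2$ be the diagonal. By the K\"unneth formulas, $\HH(Y\times Y)\simeq H\otimes H$, and the generator attached to $Y\times Y$ is $\cP\boxtimes\cP$ with the factorwise action. Identify its second factor with $\cP^\vee$, whose endomorphism category is $H^{\mathrm{rev}}$. Theorem \ref{thm:Morita} for $Y\times Y$ then says that $\Hom(\cP\boxtimes\cP^\vee,-)$ identifies $\bS(\V_2)$ with the category of $(H,H)$-bimodules. It sends $\Delta_*\one$ to
$$
\Hom_{\bS(\V)}(\cP\otimes\cP^\vee,\one)\simeq\End(\cP)\simeq H,
$$
the regular bimodule. Hence $\Z(H)\simeq\End(\Delta_*\one)$.

The diagonal of $Y$ is affine, so $\Delta_*$ is left adjoint to $\Delta^*$ by Corollary \ref{cor:ambi}. Together with base change, this gives
$$
\Z(H)\simeq\Hom_{\bS(\V)}(\one,\Delta^*\Delta_*\one)\simeq\D(\V\times_{\V_2}\V)=\Dmod(L(Y^\ev))^\sh.
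$$
Finally $L(Y^\ev)=(LY)^\ev$, so the last category is $\Dder(LY)$ by Theorem \ref{thmB}.
\end{proof}

\begin{example}
Let $G$ be an affine algebraic group with Lie algebra $\mathfrak g\neq0$. The stack of $G$-local systems on $S^3$ is $Y=\Spec\Sym(\mathfrak g^*[2])/G$, which is unbounded. The tangent complex of $LY$ lies in degrees $\leq3$, so we may take $N=1$. We have $Y^{\ev,1}=(\mathfrak g\times B^3\mathfrak g)/G$, and the map $L(Y^{\ev,1})\to L(\mathfrak g/G)$ is $2$-acyclic. Therefore
$$
\Z(\HH(Y))\simeq\Dmod\big(\{(g,\xi)\in G\times\mathfrak g:\on{Ad}_g\xi=\xi\}/G\big)^\sh.
$$
\end{example}

\ssec{The hypothesis on the cotangent complex}
The fiber product $\ICoh((Y\times Y)^\wedge_Y)\times_{\ICoh(Y)}\QCoh(Y)$ that defines $\HH(Y)$ in \cite{Be} makes sense for any classical scheme of finite type. The following shows why we do not work in that generality.

\begin{prop}\label{prop:sharp}
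Assume that $k$ is algebraically closed, and let $Y$ be a classical scheme of finite type. This fiber product contains the unit of convolution if and only if $\mathbb L_Y$ is perfect.
\end{prop}

\begin{proof}
The ``if'' direction is in \cite[Section 4]{Be}. For the converse, let $\TT\in\ICoh(Y)$ be the ind-coherent tangent complex. The $!$-restriction of the unit to $Y$ is the enveloping algebra of the Lie algebra $\TT[-1]$ \cite[Appendix G]{AG}. By the PBW theorem, it has $\TT[-1]$ as a direct summand. So the assumption implies that $\TT$ lies in $\Upsilon_Y(\QCoh(Y))$, and is thus a filtered colimit of dualizable objects.

Let $y$ be a closed point and $\mathfrak l=\TT_y[-1]$. Then $\ICoh(Y_y^\wedge)$ is the category of $\mathfrak l$-modules, and $\TT[-1]$ restricts to the adjoint module \cite[Volume 2, Chapter 7]{GR}. So the adjoint module is a filtered colimit of modules with finite-dimensional cohomology. Hence $H^*(\mathfrak l)$ is a union of finite-dimensional ideals. These are nilpotent, as $H^*(\mathfrak l)$ lies in positive degrees.

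Now $H^*(\mathfrak l)$ is the homotopy Lie algebra of the local ring $\cO_{Y,y}$. By \cite{FHJLT}, the sum of the solvable ideals of such a Lie algebra is finite-dimensional. Thus $H^*(\mathfrak l)$ is finite-dimensional for every $y$, and $\mathbb L_Y$ is perfect.
\end{proof}

\end{document}
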